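# Cylinders and circulations: a short proof of the van Ittersum–Sauvaget formulas for Siegel–Veech constants

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let μ = (m₁,…,mₙ) be positive integers with sum N = |μ| = 2g−2+n. Let X be a connected component of the stratum H(μ) of translation surfaces with labelled cone points xᵢ of angle 2πmᵢ. We call the xᵢ zeros, even when mᵢ = 1.

On almost every surface of area one in X, a weighted count of the cylinders of circumference at most R is asymptotic to cπR². Write c₀(X) for the constant when the weight is the area of the cylinder. Write cᵢ(X) when the weight is half the number of sides of the cylinder that contain xᵢ.

**Theorem A.** *For every component X and every 1 ≤ i ≤ n, we have cᵢ(X) = mᵢc₀(X).*

Let ν be the Masur–Veech measure, A the area, and Vol(X) = (2N+2)ν{A<1}. On the closure of ℙX in the projectivized Hodge bundle, let ξ = c₁(𝒪(1)), let ψⱼ be the cotangent classes, and let δ₀ be the class of curves with a non-separating node. Put

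$$v(X)=\frac{(N-1)!\,\prod m_j}{2(2\pi \mathrm i)^{2g}}\operatorname{Vol}(X),\qquad \beta_i=\xi^{2g-2}\prod_{j\ne i}m_j\psi_j,\qquad d_i(X)=\int\beta_i\delta_0 .$$

**Theorem B.** *For every component X and every 1 ≤ i ≤ n,*

$$c_0(X)=-\frac{d_i(X)}{4\pi^2v(X)},\qquad c_i(X)=-\frac{m_i\,d_i(X)}{4\pi^2v(X)}.$$

Theorem C, stated in §6, expresses the spin-signed area constant through quasimodular forms.

**Previous work.** Vorobets [Vo] proved Theorem A summed over i. For whole strata, c₀ was computed through quasimodular forms in [CMZ] and through intersection numbers in [CMSZ].

Theorems A, B and C are due to van Ittersum and Sauvaget [vIS]. They are Theorems 1.1, 3.1–3.2 and 2.23 of the arXiv version, and I know of no other proofs. There, A is a corollary of B. The proof of B matches the Eskin–Masur–Zorich configurations with boundary graphs by resumming over chains, expanded chains, rooted trees and expanded pairs of holes. The proof of C computes the character table of the Sergeev group. For n = 1, the signed intersection numbers were recently evaluated by another method in [BPV].

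**What is new.** The proofs are new, and they reverse the logical order.

- Theorem A is proved directly, for all components at once (§§2–3). It follows from the fact that a minor of a matrix does not depend on the deleted row. The only inputs are the Siegel–Veech formula and Keane's minimality criterion. No volume formula, classification of configurations or components, or algebraic geometry is used.
- Theorem A then gives a recursion for the signed constants in a few lines (§4). This leads to B and C without the resummation and without the Sergeev character table (§§5–6).

Sections 4–6 use results that predate [vIS], stated where needed. One of them is the whole-stratum formula of [CMSZ] that Theorem B refines. It is re-derived in [vIS], but not here. No result of [vIS] is used.

## 2. A lemma on circulations

Let σ and τ be N-cycles on {1,…,N}. Form the directed graph with one edge a→σa and one edge a→τa for each a. Let K be the cone of positive *circulations*: functions z > 0 on the edges whose inflow and outflow agree at each vertex a. Call this common value hₐ(z).

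The cone K has dimension N+1. Writing δ for the Dirac delta, we give it the Lebesgue measure

$$dz=\prod_{b\ne a}\delta(\mathrm{out}_b-\mathrm{in}_b)\prod_e dz_e .$$

This does not depend on a, because the N linear forms sum to zero. The facet Kₑ = {zₑ = 0} carries the measure δ(zₑ)dz. Let Δ = {λ ∈ (0,∞)ᴺ : Σλₐ = 1}, with measure dλ = δ(Σλₐ−1)∏dλₐ.

**Lemma 1.** *The following integrals, indexed by the vertices a and the edges e, are all equal:*

$$L_a=\int_{\Delta\times K}\lambda_a\,e^{-\lambda\cdot h(z)}\,d\lambda\,dz,\qquad P_e=\int_{\Delta\times K_e}e^{-\lambda\cdot h(z)}\,d\lambda\,\delta(z_e)dz .$$

*Proof.* It suffices to prove Lₐ = Pₑ when e leaves a. Indeed, reversing all edges gives the same equality when e enters a, and the graph is connected.

Write z = ρz′ with hₐ(z′) = 1, and put ℓ = ρλ ∈ (0,∞)ᴺ. Then dℓ = ρ^{N−1}dρ dλ. The radial part of the measure is ρᴺdρ on K and ρ^{N−1}dρ on Kₑ. So the two integrands become

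$$\ell_a\,e^{-\ell\cdot h(z')}\,d\ell\qquad\text{and}\qquad e^{-\ell\cdot h(z')}\,d\ell .$$

Since hₐ(z′) = 1, both integrate over ℓ to $1/\prod_b h_b(z')$. Hence

$$L_a=\int_K\frac{\delta(h_a-1)\,dz}{\prod_b h_b},\qquad P_e=\int_{K_e}\frac{\delta(h_a-1)\,\delta(z_e)\,dz}{\prod_b h_b}.$$

Write the two outflows of each vertex b as $\theta_bh_b$ and $(1-\theta_b)h_b$, with zₑ = θₐhₐ. The Jacobian $\prod_b h_b$ cancels the denominator. Since hₐ = 1, the factor δ(zₑ) becomes δ(θₐ).

Let M be the transition matrix of the Markov chain that leaves b along its two edges with probabilities $\theta_b$ and $1-\theta_b$. The circulation condition reads h = hM. The chain is irreducible even when θₐ = 0, because one of the two N-cycles survives. So there is exactly one solution with hₐ = 1, and it is positive.

Let M′ be M with row and column a deleted. Integrating $\delta(h_a-1)\prod_{b\ne a}\delta(h_b-(hM)_b)$ over h gives 1/|det(I−M′)|. Therefore

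$$L_a=\int_{(0,1)^N}\frac{d\theta}{|\det(I-M')|},\qquad P_e=\int_{(0,1)^{N-1}}\frac{\prod_{b\ne a}d\theta_b}{|\det(I-M')|}\bigg|_{\theta_a=0}.$$

The variable θₐ occurs only in row a of M, so M′ does not depend on it. Thus Lₐ = Pₑ. ∎

The passage from flows to transition probabilities is borrowed from Sabot's work on Dirichlet environments [Sab].

## 3. Proof of Theorem A

**Step 1: two volumes.** Count each cylinder Z with both orientations of its core curve. Let hol Z ∈ ℂ be the period of the core, and call the left side of Z its *top*.

Let ω(Z) be either area(Z)/A or the indicator that xᵢ lies on the top of Z. The corresponding counting constants c are 2c₀ and 2cᵢ. By the Siegel–Veech formula [V2, EM, Vo], the mean of $\sum_Z\omega(Z)\varphi(\operatorname{hol}Z)$ over the surfaces of area A in X is cA⁻¹∫φ, for every test function φ on ℂ.

Let 𝒵 be the space of pairs (S,Z) with S ∈ X and hol Z = 1. The period hol Z is one of a system of N+1 period coordinates. Give 𝒵 the Lebesgue measure in the other N.

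A matrix of SL₂(ℝ) taking 1 to ζ maps 𝒵 onto the slice {hol Z = ζ}. It preserves this measure, the weight and the area. By Fubini's theorem, for every f ≥ 0,

$$\int_{\mathcal Z}\omega\,f(A)=c\int_X A^{-1}f(A)\,d\nu .$$

The image of ν under A is a finite positive multiple of AᴺdA. So κ = ∫A⁻¹e^{−A}dν is finite and positive, and ∫e^{−A}dν = Nκ. Taking f = e^{−A} for cᵢ and f = Ae^{−A} for c₀ gives

$$2\kappa\,c_i=\int_{\mathcal Z}\mathbf 1[x_i\text{ on top of }Z]\,e^{-A},\qquad 2N\kappa\,c_0=\int_{\mathcal Z}\operatorname{area}(Z)\,e^{-A}=\int_{\mathcal Y}e^{-A}.\tag{1}$$

Here 𝒴 is the space of pairs (S,γ), where γ is a regular closed geodesic of period 1. Its measure is that of 𝒵 times the length measure for the height of γ in its cylinder.

**Step 2: cutting 𝒴 into cells.** We use Veech's zippered rectangles [V1], with the closed curve γ as base.

For almost every (S,γ) there is no vertical saddle connection. Indeed, a relative homology class either is a multiple of [γ], and so has real period, or has a period whose real part is non-constant on the slice. By Keane's criterion [Ke], the vertical flow is then minimal.

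There are N downward separatrices, of which mᵢ start at xᵢ. Their first intersections with γ cut it into N intervals. Number these arbitrarily; this multiplies both integrals in (1) by N!. Let λₐ be the length of interval a.

Flowing upward until the first return to γ, interval a sweeps out a rectangle of some height hₐ. These rectangles tile S, so A = λ·h. Each vertical side of a rectangle contains exactly one zero. Let the zero on the left side of rectangle a be at distance uₐ from its bottom and wₐ from its top.

The bottoms of the rectangles follow one another along γ in a cyclic order σ, and the tops in a cyclic order τ. The right side of rectangle a is glued to rectangle σa below its zero, and to rectangle τa above it. Hence

$$u_a+w_a=h_a=u_{\sigma a}+w_{\tau a}.$$

This says exactly that $z(a\to\sigma a)=u_{\sigma a}$ and $z(a\to\tau a)=w_{\tau a}$ define a circulation z ∈ K.

One parameter remains: the offset in ℝ/ℤ between the circle of tops and the circle of bottoms. Conversely, fix σ, τ and the labels of the zeros. Every point of Δ×K×ℝ/ℤ then glues to a pair (S,γ) with these data. This cell is connected, so its surfaces lie in a single component of the stratum.

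Up to a null set, the numbered version of 𝒴 is therefore a finite disjoint union of cells Δ×K×ℝ/ℤ. The cell coordinates are locally affine in the periods and the height of γ. So the measure on each cell is a constant multiple of the product Lebesgue measure.

**Step 3: 𝒵 consists of facets.** Sliding γ up by s replaces (u,w) by (u−s, w+s) and changes nothing else. The curve reaches the top of its cylinder when the smallest uₐ vanishes.

The smallest uₐ is almost everywhere unique. Indeed, any one uₐ can be increased without changing the others, by adding a directed cycle made of its σ-edge and some τ-edges. The zero on the top of the cylinder is then the one on the left side of that rectangle.

Thus the part of 𝒵 belonging to a cell is the union of the sets Δ×Kₑ×ℝ/ℤ over the N σ-edges e. Since zₑ changes at unit speed under sliding, the measure on each is δ(zₑ) times the measure of the cell. Exactly mᵢ of these facets have xᵢ on top.

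**Step 4: conclusion.** Fix a cell. Let L be the common value in Lemma 1, multiplied by the constant in the measure of the cell. The cell contributes mᵢL to 2κcᵢ. Since Σλₐ = 1, it contributes NL to 2Nκc₀. Summing over the cells gives cᵢ = mᵢc₀. ∎

The identity thus holds separately for each combinatorial type of first return map. Summing over i also reproves Vorobets' identity.

## 4. The signed constants

When all mᵢ are odd, each component has a spin sign sgn X = ±1. For a function f of components, put f^±(μ) = Σ sgn(X)f(X).

The *series* of a symmetric function f of odd tuples is

$$\sum_{n\ge1}\frac1{n!}\sum_{m_1,\dots,m_n}f(\mu)\,t_{m_1}\cdots t_{m_n}.$$

Put ∂ₘ = ∂/∂tₘ, E = Σ m tₘ∂ₘ and ∇ₓ = Σ xᵐ∂ₘ, with m odd. Let G be the series of v^±, and C the series of 8π²(c₀v)^±. Set

$$F=EG,\qquad H(x)=\frac1x+\nabla_xF,\qquad r_m=[x^m]\frac1{H(x)},\qquad U=\sum_m m\,t_m r_m .$$

**Proposition 2.** *We have ∂ₘC = rₘ/(1−U). Consequently*

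$$EC=\frac U{1-U},\qquad \nabla_xC=\frac{1+EC}{H(x)}.\tag{2}$$

*Proof.* As in [vIS], we start from the description of cylinders in [EMZ, §§11–14]. On a generic surface, the saddle connections homologous to the core of Z cut the surface into a cyclic chain of cylinders, *figure eights* and *pairs of holes*.

A figure eight is made from a surface in a component Xⱼ ⊂ H(μⱼ), a zero of angle 2πpⱼ on it, and an integer 1 ≤ bⱼ ≤ pⱼ. Its two boundary loops meet at one point, with angles 2πbⱼ and 2π(pⱼ+1−bⱼ). The other zeros of this piece have even order, so pⱼ is odd.

It follows that the first hole after a cylinder, if there is one, is made at a zero of odd order. Such configurations contribute equally to the two parities [EMZ, Lemma 14.4], so they cancel.

In the remaining chains, the figure eights between two consecutive cylinders share one zero xᵢ, with mᵢ = 1+Σ(pⱼ+1). By [EMZ, Formula 13.1 and §14], the oriented cylinders that begin a given chain with s figure eights have Siegel–Veech constant

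$$\frac{2^{1-s}\prod_{j=1}^s p_j\,|\mu_j|!\operatorname{Vol}(X_j)}{(N-1)!\operatorname{Vol}(X)},$$

where X is the component containing the glued surfaces. Summing over the chains with x₁ on top of the first cylinder gives 2c₁(X). The genera of the Xⱼ sum to g−1, so such a chain contributes

$$-\prod_{x_i\text{ between cylinders}}m_i\ \prod_j|\mu_j|\,v(X_j)$$

to 8π²c₁(X)v(X).

The spin parity is Σ(ind α+1)(ind β+1), summed over a symplectic basis of curves [KZ]. Take bases of the pieces, the core of Z (of index 0), and a curve crossing the whole chain. The last curve can pass each zero along a small circular arc, so its index is Σbⱼ. Hence

$$\operatorname{sgn}X=-\prod_j(-1)^{b_j}\operatorname{sgn}X_j.\tag{3}$$

As pⱼ is odd, the sum of (−1)^{bⱼ} over bⱼ is −1. In the signed count, a zero of angle 2πm with its figure eights therefore contributes

$$m\,[x^{m-1}]\Big(1+\sum_p x^{p+1}\partial_pF\Big)^{-1}=m\,r_m .$$

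A chain consists of the block of x₁ followed by any sequence of other blocks. The total is $m_1r_{m_1}/(1-U)$. By Theorem A, this equals $m_1\partial_{m_1}C$. ∎

For a sequence B = (B₁,B₃,…), put $H_B(x)=1/x+\sum B_px^p$. Define polynomials Γₖₗ(B) by

$$\Gamma(x,y)=\sum_{k,l\ge1}\Gamma_{kl}(B)\,x^ky^l=-\log\frac{H_B(x)-H_B(y)}{1/x-1/y}.$$

Consider the following recursion for a series Φ without constant term:

$$\partial_k\partial_l\Phi=\Gamma_{kl}(\partial_1E\Phi,\partial_3E\Phi,\dots)\qquad(k,l\text{ odd}).\tag{R}$$

It determines Φ from its linear terms, by induction on the degree. The series G satisfies (R). This is the signed volume recursion of [CMSZ], and it is also the case ε = 0 of Lemma 4 below.

**Lemma 3.** *Modulo ε², the series G+εC satisfies (R).*

*Proof.* Put w(x) = ∇ₓEC. Applying $\nabla_y$ to the second equation in (2) gives

$$H(x)^2\,\nabla_x\nabla_yC=H(x)w(y)-(1+EC)\nabla_x\nabla_yF .$$

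Subtract the same equation with x and y exchanged. This gives

$$\nabla_x\nabla_yC=\frac{H(x)w(y)-H(y)w(x)}{H(x)^2-H(y)^2}=-\frac12\left(\frac{w(x)-w(y)}{H(x)-H(y)}-\frac{w(x)+w(y)}{H(x)+H(y)}\right).$$

The part of Γ that is odd in both variables is ½(Γ(x,y)−Γ(x,−y)). The right side above is its derivative at $H_B=H$ in the direction w. So the displayed identity is the coefficient of ε in (R). ∎

## 5. Proof of Theorem B

We pull all classes back to the multi-scale compactification [BCGGM]. Its boundary consists of the horizontal divisor and of divisors $D_\Lambda$. These are indexed by two-level graphs Λ with edge twists pₑ; put $\ell_\Lambda=\operatorname{lcm}(p_e)$. We use the following known facts.

**(a)** For every component, v(X) = ∫βᵢξ [CMSZ, CoMZ1]. (A regular marked point multiplies both sides by |μ|, by the dilaton equation.) Summed over a whole stratum, dᵢ = −4π²c₀v [CMSZ, Theorem 1.4].

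**(b)** At a marked point of order m−1, we have $m\psi+\xi=\sum\ell_\Lambda D_\Lambda$, summed over the graphs with that point on the lower level. Integrals over $\ell_\Lambda D_\Lambda$ factor as ∏pₑ/|Aut Λ| times the integrals over the two projectivized levels. The class ξ comes from the top level [Sau; CoMZ2, §§4, 8].

**(c)** Mumford's relation gives ξ^{2h} = 0 on the projectivized Hodge bundle of curves of total genus h. It also gives ξ^{2g−1}δ₀ = 0.

**(d)** Consider projectivized residueless differentials on ℙ¹ with two distinguished zeros of angles 2πk and 2πl. Integrate ∏mⱼψⱼ, the product being over the other zeros. Let tₘ mark those zeros, and let yₚ mark poles of order p+1. The exponential generating series of these integrals is Γₖₗ(B), where

$$B_p=y_p+\sum_m m\,t_m\Gamma_{mp}(B).$$

This is the rooted-tree formula of [CMSZ, Proposition 2.1].

**A dimension count.** Suppose ξ^{2g−2} is nonzero on $D_\Lambda$. By (c), the top level has total genus g. So Λ is a tree with rational lower vertices, and the global residue condition forces all residues to vanish. If the lower level has s vertices and n′ marked points, its projectivized dimension is therefore

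$$n'-s-1.\tag{4}$$

The class βᵢ has at least n′−1 factors ψⱼ on the lower level. Hence βᵢ vanishes on every component of every $D_\Lambda$.

**Lemma 4.** *The function I = v^± + εd₁^± is symmetric, and its series Φ satisfies (R) modulo ε². Moreover d₁^±(m) = −rₘ(0)/2, where rₘ(0) is the value at t = 0.*

*Proof.* For n ≥ 2 we follow the argument used for volumes in [CMSZ]. By (a), I(μ) is the signed integral of β₁(ξ+εδ₀). Expand the factor m₂ψ₂ using (b). The resulting term with an extra ξ vanishes by (c).

By (4), a graph contributes only if it has a single lower vertex, carrying both x₁ and x₂. On such a tree the spin sign is the product of the signs of the top vertices [CMSZ, §6], and δ₀ is the sum of their classes δ₀.

Segre classes of cones are multiplicative. So the top integral is ∏I(pₑ,μₑ), where μₑ lists the marked zeros on the vertex above e. The lower integral is given by (d).

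The result is symmetric in x₁ and x₂, so I is symmetric. It reads ∂ₖ∂ₗΦ = Γₖₗ(B), with yₚ = p∂ₚΦ. Therefore

$$B_p=p\,\partial_p\Phi+\sum_m m\,t_m\,\partial_m\partial_p\Phi=\partial_pE\Phi,$$

which proves (R).

For μ = (m), we use the same degeneration as [vIS]. Only the horizontal part of δ₀ contributes. So 2d₁^±(m) is the signed integral of ξ^{2g−2} over the genus g−1 stratum with one zero and two labelled simple poles. For g = 1 this is −1, as claimed.

For g > 1, expand one factor ξ by applying (b) at a pole. Every lower vertex must carry a marked zero, so there is only one. By the residue theorem it carries both simple poles. By (c), it is rational and the graph is a star. The top vertices lie in strata H(pⱼ) with Σ(pⱼ+1) = m−1.

The lower differential has one zero, two simple poles, and residueless poles of orders pⱼ+1. Such differentials correspond bijectively to an ordering of the higher-order poles together with angle parameters 1 ≤ bⱼ ≤ pⱼ [CC, Proposition 3.8]. Their smoothings are the chains of figure eights of §4, with sign (3). Hence

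$$2d_1^\pm(m)=-\sum_{s}\ \sum_{\sum_{j=1}^s(p_j+1)=m-1}\ \prod_j\big(-p_j\,v^\pm(p_j)\big)=-r_m(0).\qquad∎$$

**End of the proof.** By Theorem A, it suffices to show that dᵢ = −4π²c₀v on each component. By the classification of components [KZ], it is enough to check this for whole strata, for signed sums, and for hyperelliptic components.

*Whole strata* are covered by (a).

*Signed sums.* By Lemmas 3 and 4, both G−εC/2 and Φ satisfy (R). By Proposition 2 and Lemma 4, their linear terms agree. So the two series are equal, which says that dᵢ^± = −4π²(c₀v)^±.

*Hyperelliptic components.* Here let N be the sum of the mᵢ, omitting regular marked points. The surfaces are (y² = Q(x), dx/y), with Q monic of degree N+2.

Scaling the roots by s scales the differential by s^{−N/2} and the discriminant by s^{(N+1)(N+2)}. So disc(Q)ᴺ is a well-defined nowhere vanishing function on X, homogeneous of degree −2(N+1)(N+2). At a generic horizontal boundary point two roots collide, and disc(Q) is a local equation of δ₀. Thus

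$$N\delta_0\equiv-2(N+1)(N+2)\,\xi$$

modulo components of the $D_\Lambda$. Multiplying by βᵢ gives −dᵢ/(4π²v) = (N+1)(N+2)/(2π²N). This is the known value of c₀ [EKZ, Theorem 1 and Corollary 1], which marked points do not affect. ∎

## 6. Quasimodular forms

On partitions λ with distinct parts, put pₖ = Σλⱼᵏ − ζ(−k)/2 for odd k ≥ 1, and p₋₁ = Σ1/λⱼ. Give pₖ weight k+1.

Let ⟨f⟩ be the normalized average of f with weights $(-1)^{\ell(\lambda)}q^{|\lambda|}$. It is a quasimodular form for f ∈ ℚ[p₁,p₃,…] [EOP]. Let ⟨f₁|⋯|fₙ⟩ denote the corresponding cumulants. For homogeneous fⱼ of total weight w, and q = e^{−ħ}, put

$$\langle f_1|\cdots|f_n\rangle_L=\lim_{\hbar\to0}\frac{\hbar^{\,w-n+1}}{(2\pi\mathrm i)^{w-2n+2}}\langle f_1|\cdots|f_n\rangle .$$

Define $\langle p_{-1}|f_1|\cdots|f_n\rangle_L$ with the same normalizing factor. For odd m, set

$$a_m=-\frac1m[u^{m+1}]P(u)^m,\qquad P(u)=\exp\Big(-\sum_{k\ge1\text{ odd}}2^{(1-k)/2}p_ku^{k+1}\Big).$$

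The signed volume formula of [EOP] and [CMSZ, §6] states that

$$|\mu|\,v^\pm(\mu)=\langle a_{m_1}|\cdots|a_{m_n}\rangle_L.\tag{5}$$

Finally, define polynomials $A_\mu$ by $A_{(m)}=a_m$ and the following recursion for their series 𝒜:

$$\Big(\sum_m t_m\partial_m-1\Big)\mathcal A=\frac12\sum_{k,l}(k+l)\,t_kt_l\,\Gamma_{kl}(\partial_1\mathcal A,\partial_3\mathcal A,\dots).\tag{6}$$

**Theorem C.** *If all mᵢ are odd, then*

$$|\mu|\,(c_0v)^\pm(\mu)=\frac3{\pi^2}\langle p_{-1}|a_{m_1}|\cdots|a_{m_n}\rangle_L=\frac1{8\pi^2}\,\frac{\partial A_\mu}{\partial p_1}\bigg|_{p_k=-\zeta(-k)/2}.$$

Here aₘ is 2^{(1−m)/2} times the function **h**ₘ of [vIS]. Signed constants are weighted by volume, as in the proof given there. The constants printed in the arXiv version need adjusting, as the torus shows: for μ = (1), all three terms above equal 1/(8π²).

*Proof.* The identity $\sum_\lambda(-1)^{\ell(\lambda)}\prod_i z_{\lambda_i}=\prod_j(1-z_j)$ gives

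$$\langle p_{k_1}|\cdots|p_{k_r}\rangle=-\sum_{j,s\ge1}j^{k}s^{r-1}q^{js},\qquad k=k_1+\dots+k_r,$$

up to an additive constant when r = 1. For positive indices this is of order ħ^{−k−1}. In particular, $\langle p_k\rangle_L=-\zeta(-k)/2$.

Inserting p₋₁ changes the summand to j^{k−1}sʳq^{js}. If k > r, then k ≥ r+2, and the sum drops to O(ħ^{−k}). If all kⱼ = 1, the order is unchanged, and $\langle p_{-1}|p_1|\cdots|p_1\rangle_L=r!/24$.

A cumulant of n monomials is a sum over the partitions of their factors into blocks that connect the monomials. Each term is the product of the cumulants of the blocks [LS].

With e factors and b blocks, a term has order ħ^{−(w−e+b)}. The bipartite graph of monomials and blocks is connected, so e ≥ n+b−1. Hence only trees contribute to the leading term. When p₋₁ is inserted, it joins one block of such a tree, and that block must consist of copies of p₁.

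Define

$$T(f)=\sum_{n\ge0}\frac1{n!}\sum_{m_1,\dots,m_n}\langle f|a_{m_1}|\cdots|a_{m_n}\rangle_L\,t_{m_1}\cdots t_{m_n}.$$

Deleting a monomial f from a tree leaves one subtree for each of its factors. So T is a ring homomorphism. By (5), T(aₘ) = ∂ₘF.

Let u(x) solve u = xP(u). Lagrange inversion gives 1/u = 1/x + Σaₘxᵐ, and

$$\frac{\partial a_m}{\partial p_1}=[u^{m-1}]P(u)^m=m\,[x^m]u(x).$$

Therefore

$$T(\partial a_m/\partial p_1)=m\,r_m.\tag{7}$$

Now delete the block containing p₋₁ and r copies of p₁. This leaves r trees, each rooted at a monomial with one factor p₁ removed. By (7), each has generating series U. So the series of $\langle p_{-1}|a_{m_1}|\cdots|a_{m_n}\rangle_L$ is

$$\sum_{r\ge1}\frac{r!}{24}\,\frac{U^r}{r!}=\frac1{24}\,\frac U{1-U}=\frac{EC}{24},$$

by (2). This is the first equality.

For the second, multiply (R) by (k+l)tₖtₗ/2 and sum over k and l. By Lemma 3, this shows that E(G+εC) satisfies (6) modulo ε².

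Its linear coefficients are mv^±(m)+εm rₘ(0). By (5) and (7) at t = 0, these are the values of the aₘ at $p_k=-\zeta(-k)/2+\varepsilon\delta_{k1}$. Since (6) determines a series from its linear terms, E(G+εC) is the value of 𝒜 at that point. The coefficient of ε gives the second equality. ∎
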